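\documentclass[twoside,12pt]{article}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qbar}{\ensuremath{\overline{q}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Chiral symmetry breaking and the exact long-distance\\ spin content of hadrons at rest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lattice ratios of vector and pseudotensor couplings suggest that the $\rho$ meson at rest is a $^3S_1$ state whose spin resides entirely in quark spins. We define the rest-frame spin content through gauge-invariant Wilson-line amplitudes with all Dirac components retained, and determine it at long distances analytically. From positivity of the lattice transfer matrix and standard assumptions on the spectrum, we prove that a quark far from the rest of a hadron obeys the projector condition of the bag model. Provided the leading asymptotic amplitude is nonzero, the chiral representations in an isovector meson then mix in exactly equal parts, and quark spins carry at most a fraction $1/[J(J+1)]$ of its spin $J$. For the $\rho$ and its excitations the $P$-wave weight tends to $1/2$ and the $^3S_1$ weight is at most $1/3$. A hadron that is a pure $S$ wave in the quark-model sense, whether $\rho$ or nucleon, has a limiting quark spin fraction of exactly $1/3$. The quark-model assignment and a large spin deficit thus hold together in the rest frame.
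\end{abstract}

\section{Introduction}

Polarized deep inelastic scattering attributes only a small part of the nucleon spin, roughly 30\%, to quark spins; the deficit was discovered in \cite{EMC}. Glozman, Lang and Limmer \cite{GLL} asked whether it also shows up in a hadron at rest. They measured the ratio $a_V/a_T$ of the vector and pseudotensor couplings of the $\rho$ at resolutions of 0.33--0.85 fm and converted it into partial waves with the transformation of \cite{GN}. The result was $0.99\,|^3S_1\rangle-0.1\,|^3D_1\rangle$. They saw no deficit, and left open which notion of spin content is the appropriate one.

A later simulation with overlap fermions \cite{RPG} confirmed the $^3S_1$ assignment of the $\rho$ and assigned the $\rho'$ to $^3D_1$. The conversion of the ratio into partial waves was disputed in \cite{Gao}. Rest-frame partial waves have also been computed from truncated Bethe--Salpeter equations \cite{HGK,Xu}, and from the vector component of a Wilson-line amplitude in quenched QCD \cite{GDG}. Ji, Liu and Su \cite{JLS} derived the long-distance form of Wilson-line correlators in boosted hadrons and related the decay rate to static-light energies; see \cite{LPC} for baryons. We build on that connection. What we add is the Dirac structure of the leading term for a hadron at rest, a proof that controls the order of limits, and the resulting spin content.

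The outcome is a set of exact relations and bounds, Eqs.~(\ref{chiral})--(\ref{nuc3}). They need no truncation or quark model, and they cover excited mesons, any spin, and the nucleon. Their scope has three limits. They concern long distances, and we report no simulation at intermediate ones. They rest on the spectral assumptions of Section 4 and on a nonvanishing leading coefficient. Finally, as in \cite{GLL}, they describe a valence amplitude, not the forward matrix element $\Delta\Sigma$.

Below we give the definition, examine short distances, prove the long-distance theorem, and apply it.

\section{The method}

We use Hermitian Euclidean Dirac matrices,
\be
\gamma_4=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma_i=\begin{pmatrix}0&-i\sigma_i\\ i\sigma_i&0\end{pmatrix},\qquad
\Sigma_i=\begin{pmatrix}\sigma_i&0\\0&\sigma_i\end{pmatrix}.
\ee
Let $Q(rn)=W(0,rn)\,q(rn)$ be a quark field joined to the origin by a straight Wilson line along the spatial unit vector $n$. We call this a leg of length $r$. For an isovector meson or a baryon $h$ at rest, the equal-time amplitudes are
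\begin{align}
\Phi_{\alpha\beta}&=\langle0|\,Q^a_\alpha(rn)\,\qbar^{\,a}_\beta(0)\,|h\rangle ,\label{mes}\\
\Phi_{\alpha\beta\gamma}&=\langle0|\,\epsilon_{abc}\,Q^a_\alpha(r_1n_1)\,Q^b_\beta(r_2n_2)\,Q^c_\gamma(r_3n_3)\,|h\rangle .\label{bar}
\end{align}
Flavour indices are suppressed and the $n_i$ are orthonormal. In (\ref{bar}), $k$ legs have length $r$ and the others have length zero. For mesons we set $k=1$. The length $r$ is the resolution scale.

The quark spin is $S=\frac12\int q^\dagger\Sigma\,q$, the operator whose forward matrix element defines $\Delta\Sigma$. It acts as $\Sigma/2$ on each index of (\ref{bar}) and as $[\Sigma/2,\Phi]$ on (\ref{mes}). The remainder $L=J-S$ rotates the legs. We take $\|\Phi\|^2$ to be the sum of the squared moduli of all components, averaged over the orientation of the legs. At $r=0$ this gives the weights $|a_V|^2:|a_T|^2$ used in \cite{GLL}. The spin fraction is
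\be\label{sdef}
s(r)=\frac{\langle S_3\rangle}{J}\bigg|_{J_3=J}=\frac{\langle J\cdot S\rangle}{J(J+1)} .
\ee
In a chirally symmetric scheme, all components of (\ref{mes}) renormalize with one common factor \cite{GJS}. Meson weights at $r>0$ are therefore independent of the renormalization scale.

Consider a $1^{--}$ meson with polarization $e$, and put $N=\gamma\cdot n$ and $e_\perp=e-(e\cdot n)n$. Rotations and parity allow eight structures. Charge conjugation removes $(e\cdot n)\gamma_4$ and $\gamma\cdot e_\perp N$, which leaves
\be\label{six}
\Phi=(e\cdot n)\,(V_\parallel N+T_\parallel\gamma_4N+X)
+(V_\perp+T_\perp\gamma_4)\,\gamma\cdot e_\perp+Y\gamma_4\,\gamma\cdot e_\perp N .
\ee
The amplitudes $V_\parallel,V_\perp,Y$ belong to $(0,1)\oplus(1,0)$, and $T_\parallel,T_\perp,X$ belong to $(1/2,1/2)$. The $X$ term is a $^1P_1$ wave and the $Y$ term is a $^3P_1$ wave. Splitting $(e\cdot n)n$ into $e/3$ and its $L=2$ part gives the weights
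\be\label{weights}
\begin{aligned}
w(^3S_1)&\propto\tfrac19\left(|V_\parallel+2V_\perp|^2+|T_\parallel+2T_\perp|^2\right),&
w(^3P_1)&\propto\tfrac23|Y|^2,\\
w(^3D_1)&\propto\tfrac29\left(|V_\parallel-V_\perp|^2+|T_\parallel-T_\perp|^2\right),&
w(^1P_1)&\propto\tfrac13|X|^2,
\end{aligned}
\ee
which we normalize to unit sum. From $2J\cdot S=J^2+S^2-L^2$,
\be\label{sw}
s=w(^3S_1)+\tfrac12w(^3P_1)-\tfrac12w(^3D_1).
\ee

Quark-model labels refer to something else, namely the large components $\frac14(1+\gamma_4)\Phi(1-\gamma_4)$. These contain only the combinations $U_{\parallel,\perp}=V_{\parallel,\perp}+T_{\parallel,\perp}$. In the sign convention of \cite{GLL} their $D/S$ ratio is
\be\label{eta}
\eta(r)=\sqrt2\,\frac{U_\perp-U_\parallel}{U_\parallel+2U_\perp}.
\ee

\section{Short distances and the ratio of couplings}

At $r=0$ one has $\Phi=(a_V+a_T\gamma_4)\,\gamma\cdot e$. This is pure $^3S_1$ in the sense of (\ref{weights}), whatever the value of $a_V/a_T$.

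The ratio does not fix the quark-model $D$ wave either. Take two Dirac quarks with relative momentum $p$, dynamical mass $m(p)$, energy $E$ and Pauli wave function $\chi$, and let $\cos\vartheta=m/E$. The two off-diagonal blocks of $\Phi$ are, with a common factor,
\[
\cos^2(\vartheta/2)\,\chi\qquad\text{and}\qquad
\sin^2(\vartheta/2)\,(\sigma\cdot\hat p)\,\chi\,(\sigma\cdot\hat p).
\]
The first is the large block. Hence $\eta$ vanishes identically for a pure $S$ wave $\chi=\psi(p)\,\sigma\cdot e$, for any mass function. The angular average of $(\sigma\cdot\hat p)(\sigma\cdot e)(\sigma\cdot\hat p)$ is $-\sigma\cdot e/3$. With a smearing profile $f(p)$, this pure $S$ wave therefore has
\be
\frac{a_V}{a_T}=\frac{\int d^3p\,f\psi\,(2+m/E)}{\int d^3p\,f\psi\,(1+2m/E)} .
\ee
The ratio ranges from 1 to 2 for nodeless $\psi$, and takes any real value if $\psi$ may have a node. In \cite{GLL,RPG} a pure $S$ wave is identified with the single value $\sqrt2$. The ratio alone thus cannot establish a $D$ wave in the $\rho'$.

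What the ratio does control is the onset of the $P$ waves. We work at leading order in $\alpha_s$ and neglect the current quark mass. The term of $\Phi$ linear in $r$ is $rn_i\Phi_i$, where $\Phi_\mu=\frac12\langle0|(D_\mu q)\qbar-q\,(D_\mu\qbar)|\rho\rangle$. Covariance and charge conjugation give $\Phi_4=0$ and
\[
r\Phi_i=Xe_i+\tfrac12Y\gamma_4[\gamma\cdot e,\gamma_i].
\]
For a meson of mass $M$, the Dirac equation gives $\gamma_\mu\Phi_\mu=\frac12M\gamma_4\Phi(0)$. Comparing the two yields $X=Mra_T/2$ and $Y=Mra_V/4$, relations familiar from twist-three distribution amplitudes \cite{BBKT}. Then (\ref{sw}) becomes
\be
s(r)=1-\frac{M^2r^2}{48}\,\frac{|a_V|^2+4|a_T|^2}{|a_V|^2+|a_T|^2}+O(r^4).
\ee
The spin fraction starts at one and falls through waves that the two-state basis of \cite{GLL} does not contain.

\section{Lattice setting and the long-distance limit}

We consider two degenerate flavours of Wilson quarks, with hopping parameter below $1/6$, on an infinite lattice of unit spacing. The legs lie along coordinate axes. There is a positive transfer matrix in each of the four directions, and local fields are bounded operators \cite{Lue}. When the direction of a leg is read as time, its Wilson line is a static colour source. We assume the following.

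\begin{enumerate}
\item[(i)] The vacuum is unique and has a mass gap $m_0>0$.
\item[(ii)] With one static source, the lowest energy $\Lambda$ belongs only to the $S$-wave static-light meson. The rest of the spectrum lies at or above $\Lambda+\Delta$, with $\Delta>0$.
\item[(iii)] For each $N_s$ and $\varepsilon>0$, any $N_s$ static sources that are far enough apart have energy at least $N_s(\Lambda-\varepsilon)$.
\end{enumerate}
Assumption (iii) expresses string breaking, seen for two sources in \cite{Bali}. Chiral symmetry breaking enters through (ii): with unbroken symmetry, the lowest level would have a degenerate partner of opposite parity.

Let $O$ be the operator in (\ref{mes}) or (\ref{bar}), and let $B$ be a local source for the hadron. The zero-momentum correlator is
\be
C(t)=\sum_{\vec y}\langle O\,B(\vec y,-t_1-t)\rangle=\langle O|\T^t|B\rangle,\qquad t\ge0 .
\ee
Here $\T=e^{-H}$, and the fixed offset $t_1$ keeps $B$ clear of $O$. We select a state by setting $\Phi=\langle O|\varphi(\T)|B\rangle$. The function $\varphi(z)$ must be holomorphic near $z=0$ and near the spectrum of $\T$ in the channel of $B$. For an isolated level, take $\varphi=1$ near it and $\varphi=0$ near the rest. For a resonance, take a narrow Gaussian in $z$.

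\medskip\noindent
{\bf Theorem.} {\it Let $P=\frac12(1+\gamma\cdot n)$, and let $P_i$ be the corresponding projector on the $i$th quark. Under (i)--(iii) there is a $\delta>0$ such that, as $r\to\infty$,
\begin{align}
\text{mesons:}\quad& e^{\Lambda r}\,\Phi=rA+A'+O(e^{-\delta r}),& A&=PAP,\label{thmM}\\
\text{baryons:}\quad& e^{k\Lambda r}\,\Phi=A+O(e^{-\delta r}),& A&=P_iA\ \text{ for each long leg}.\label{thmB}
\end{align}}

The difficulty is that the hadron is selected by $t\to\infty$ at fixed $r$, while the static-light state is selected by $r\to\infty$ at fixed $t$. We control both by letting $t$ grow as a small multiple of $r$. Below, $K$ denotes constants that may depend on $\varepsilon$ but not on $r$, $t$, $\vec y$ or the degree $\nu$ introduced in Step 3. The total length of the legs is $\ell$.

\paragraph{Step 1: norms.}
Consider an expectation value built from a core of fixed size, $N_s$ legs of length $r+O(1)$ along positive spatial axes, and a fixed number of gauge-invariant local fields at arbitrary positions. Suppose parallel legs are at least $d$ apart. For $d$ large enough, its modulus is at most
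\be\label{star}
K\,e^{-N_s(\Lambda-\varepsilon)r}.
\ee

This follows by repeated reflection, as in \cite{FILS}. Cut along a plane $x_3=\text{const}$ at a fixed distance of at least $d/2$ above the core. If $N_3$ legs cross it, (iii) bounds the norm of the vector above the plane by $Ke^{-N_3(\Lambda-\varepsilon)r}$. The squared norm of the vector below is the expectation value of the lower part times its mirror image. This is of the same type, with $2(N_s-N_3)$ legs and none along $x_3$. Repeating the argument for $x_2$ and $x_1$ removes all legs and proves (\ref{star}).

Next, $\|\T^jO\|^2$ is a sum over $\vec y$ of correlators of $O$ with its time-reflected copy, shifted by $\vec y$ and by at least $2j$ in time. By the Schwarz inequality each term is bounded by the one with $\vec y=0$, to which (\ref{star}) applies with $N_s=2k$. By (i), the terms are also bounded by $Ke^{-m_0(|y|-r)}$, where $|y|=\max_i|y_i|$. The region $|y|>\omega r$ is therefore negligible for a large constant $\omega$. Thus for every $\varepsilon>0$ there is a $j$ with
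\be\label{norm}
\|\T^jO\|\le K\,r^{3/2}\,e^{-k(\Lambda-\varepsilon)r}.
\ee

\paragraph{Step 2: fixed source time.}
Choose a long leg and call its direction $x_3$. Let $R$ be $e^{\Lambda}$ times the transfer matrix along it, and let $\Pi$ project on the lowest level. By (ii),
\[
\|R^l-\Pi\|\le e^{-\Delta l}.
\]
The inversion of $(x_1,x_2,x_4)$ about the leg acts as $q\to\gamma_3q$ and $\qbar\to\qbar\gamma_3$. The lowest level has a definite parity under it. The boundary vectors of the quark at the tip and of the antiquark at the foot therefore satisfy
\be\label{par}
\langle q|\Pi=P\,\langle q|\Pi,\qquad \Pi|\qbar\rangle=\Pi|\qbar\rangle\,P .
\ee
For a baryon, the two other quark fields create a state of quark number $-2$ at the foot, and $\Pi$ annihilates it.

Fix $y_1,y_2,t$. Let $G(u,v)$ be $e^{\Lambda\ell}\langle OB\rangle$ with the source $u$ steps above the foot and $v$ steps below the tip. The leg has length $u+v$, and either number may be negative. On a stretch of the leg of length $r/3-O(1)$ that is free of $B$, we may replace the power of $R$ by $\Pi$. The other legs contribute at most $Ke^{2\varepsilon r}$, by (\ref{star}). With $\varepsilon=\Delta/24$ the error is $O(e^{-\Delta r/4})$. Writing $\simeq$ for equality up to this error, we obtain from (\ref{par})
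\be\label{rules}
\begin{array}{lll}
v\ge r/3: & G(u,v+1)\simeq G(u,v)\simeq P\,G(u,v), &\\[2pt]
u\ge r/3: & G(u+1,v)\simeq G(u,v)\simeq G(u,v)\,P & \text{(meson)},\\[2pt]
u\ge r/3: & G(u,v)\simeq0 & \text{(baryon)}.
\end{array}
\ee

Now sum over the source position and lengthen the leg by one step. With $u_0=\lfloor r/2\rfloor$,
\be\label{tele}
\begin{aligned}
\sum_uG(u,r+1-u)-\sum_uG(u,r-u)
={}&\sum_{u\le u_0}\big[G(u,r+1-u)-G(u,r-u)\big]\\
&+\sum_{u>u_0}\big[G(u+1,r-u)-G(u,r-u)\big]\\
&+G(u_0+1,r-u_0).
\end{aligned}
\ee
Each bracket is small by (\ref{rules}). For a meson the last term is $\simeq\langle q|\Pi B\Pi|\qbar\rangle$, up to a constant factor. It is independent of $r$ and projected on both sides; this is the linear term of a summed insertion \cite{MMPT}. For a baryon the last term is small, and so is $(1-P)G$ at every source position.

As in Step 1, (i) allows us to restrict the sum to the $O(r^3)$ points with $|y|\le\omega r$. Let $\nabla$ be the forward difference in a leg length. For mesons, let $\D F$ stand for either $\nabla^2F$ or $\nabla F-P(\nabla F)P$. For baryons, let it stand for either $\nabla_iF$ or $(1-P_i)F$, with each long leg of length $r$ or $r+1$. We have shown that
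\be\label{fixed}
\big|\D\,[e^{\Lambda\ell}C(t)]\big|\le K\,r^3e^{-\Delta r/4}\qquad\text{for all }t\ge0 .
\ee

\paragraph{Step 3: selecting the state.}
Enclose the spectrum and $z=0$ in the interior of finitely many disjoint closed rectangles within the domain of $\varphi$. The Bernstein--Walsh theorem \cite{Walsh} gives polynomials of degree at most $\nu$ that approximate $\varphi$ uniformly on these rectangles with error $O(\theta^\nu)$, for some $\theta<1$. Polynomial filters are used in a similar way for lattice spectral densities \cite{HLT}.

For $\nu\ge j$, add to each polynomial the first $j$ Taylor terms of its error at $z=0$. By Cauchy's estimate their coefficients are $O(\theta^\nu)$. The resulting polynomials $\pi_\nu(z)=\sum_tc_tz^t$ satisfy
\be\label{poly}
|\varphi(z)-\pi_\nu(z)|\le K\theta^\nu z^j\ \text{ on the spectrum},\qquad
\sum_t|c_t|\le K\xi^\nu .
\ee
The second bound holds because the $\pi_\nu$ are uniformly bounded on a disc about $0$. The constants $\theta<1$ and $\xi>1$ do not depend on $j$.

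Write $\Phi=\sum_tc_tC(t)+\langle O|(\varphi-\pi_\nu)(\T)|B\rangle$. Apply (\ref{fixed}) to the sum, and the Schwarz inequality with (\ref{norm}) to the remainder. This gives
\be\label{comb}
\big|\D\,[e^{\Lambda\ell}\Phi]\big|\le K\,r^3\left(\xi^\nu e^{-\Delta r/4}+\theta^\nu e^{3\varepsilon r}\right).
\ee
Choose $\nu=\lfloor\tau r\rfloor$ with $\tau\ln\xi=\Delta/8$. Then choose $\varepsilon$ in (\ref{norm}) so that $3\varepsilon<\tau\ln(1/\theta)$. Both terms now decay exponentially in $r$. Summing the differences over $r$, twice for mesons and once for baryons, gives (\ref{thmM}) and (\ref{thmB}). This completes the proof.

\medskip
The limit is taken at fixed lattice spacing, and the projector conditions do not contain the spacing. With Wilson quarks, $Pq$ and $(1-P)q$ renormalize differently \cite{GJS}. This does not affect the limiting weights, because $A$ lies in a single block. For $J=1$ and $J=1/2$, the on-axis amplitudes have the same structure on the lattice as in the continuum and define the weights directly. For higher spins we use continuum rotational covariance.

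\section{Chiral and spin content of $\rho$ mesons and of the nucleon}

From here on we assume $A\ne0$. For a meson this means that it couples to the static-light meson. All weights then tend to those of $A$, with corrections $O(1/r)$ for mesons and exponentially small corrections for baryons. The condition $Pq=q$ has the form of the MIT bag boundary condition \cite{bag}. Here it follows from the parity of the static-light ground state.

\paragraph{Mesons of any spin.}
Since $\gamma_5P\gamma_5=1-P$, the matrix $\gamma_5A\gamma_5$ is orthogonal to $A$. The two chiral parts $A\pm\gamma_5A\gamma_5$ thus have equal norms, and
\be\label{chiral}
w\big[(0,1)\oplus(1,0)\big]\to\tfrac12,\qquad w\big[(1/2,1/2)\big]\to\tfrac12 .
\ee
At long distances the chiral mixing is maximal, in excited states as well as in ground states.

The components of $\Sigma$ transverse to $n$ anticommute with $\gamma\cdot n$, so $P\Sigma P=n\,(n\cdot\Sigma)P$. In expectation values, $S$ may therefore be replaced by $n\lambda$ with $\lambda=n\cdot S\in\{0,\pm1\}$. Since $n\cdot L=0$, we also have $\lambda=n\cdot J$. For $J\ge1$, (\ref{sdef}) gives
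\be\label{boundJ}
s_\infty=\frac{\langle\lambda^2\rangle}{J(J+1)}\le\frac1{J(J+1)} .
\ee
On the leading Regge trajectory the nonrelativistic quark model would give $1/J$.

\paragraph{The $\rho$ and its excitations.}
Imposing $NA=AN=A$ on (\ref{six}) requires $V_\perp=T_\parallel=0$, $X=V_\parallel\equiv g_\parallel$ and $Y=T_\perp\equiv g_\perp$. Thus
\be
A=\left(g_\parallel\,e\cdot n+g_\perp\gamma_4\,\gamma\cdot e_\perp\right)(1+N).
\ee
Inserting this into (\ref{weights}), (\ref{sw}) and (\ref{eta}) yields
\be\label{main}
s_\infty=\frac{|g_\perp|^2}{|g_\parallel|^2+2|g_\perp|^2}
=\frac{|\sqrt2+\eta_\infty|^2}{6\,(1+|\eta_\infty|^2)}\le\frac12 ,
\ee
and the limiting weights
\be\label{table}
\begin{aligned}
w(^3S_1)&=\tfrac16(1+2s_\infty),& w(^3P_1)&=s_\infty,\\
w(^3D_1)&=\tfrac13(1-s_\infty),& w(^1P_1)&=\tfrac12-s_\infty .
\end{aligned}
\ee
The $P$ waves carry exactly half of the norm. The $^3S_1$ and $^3D_1$ weights each lie between $1/6$ and $1/3$.

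A quark-model $^3S_1$ state, $\eta_\infty=0$, has $s_\infty=1/3$. A quark-model $^3D_1$ state has $s_\infty=1/6$. Any $D/S$ ratio as small as that quoted in \cite{GLL}, $|\eta_\infty|\le0.1$, implies $0.28\le s_\infty\le0.38$.

The one remaining parameter is a property of the static-light meson. Suppose the $\rho$ is the isolated lowest state of its channel. Take $B$ to be the isovector current and $\pi_\nu(z)=(ze^M)^\nu$. The estimates of Step 3, with $r=t/\tau$, show that $A$ is proportional to
\[
\lim_{t\to\infty}e^{Mt}\sum_{y_1,y_2}\langle q|\Pi B\Pi|\qbar\rangle .
\]
In continuum notation, an external isovector field $a_\mu$ with field strength $f_{\mu\nu}$ couples to the static-light meson as
\[
G_E\,n\cdot a-\tfrac12G_M\gamma_\mu\gamma_\nu f_{\mu\nu},\qquad \mu,\nu\in\{1,2,4\}.
\]
The form factors are normalized so that a Dirac particle of mass $m$ has $G_M/G_E=1/2m$. The limit $t\to\infty$ picks out the $\rho$ pole, where $a_i\propto e_ie^{-Mx_4}$. Hence
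\be\label{res}
\frac{g_\perp}{g_\parallel}=M\,\frac{\mathrm{Res}_\rho\,G_M}{\mathrm{Res}_\rho\,G_E} .
\ee
So $A\neq0$ as soon as one of these form factors has a $\rho$ pole.

As a phenomenological illustration only, the ratio (\ref{res}) equals $2M\lambda_V/\beta_V$ in terms of the usual heavy-meson couplings. The values $\beta_V=0.9$ and $\lambda_V=0.56\ \mathrm{GeV}^{-1}$ of \cite{Isola} give $\eta_\infty\approx-0.02$ and $s_\infty\approx0.33$. The older value $|\lambda_V|=0.41\ \mathrm{GeV}^{-1}$ \cite{Cas} gives $s_\infty\approx0.25$. The theorem also predicts $V_\perp/V_\parallel\to0$, in qualitative agreement with the faster fall-off of $V_\perp$ in the quenched data of \cite{GDG}.

\paragraph{The nucleon.}
First take $k=1$ and combine the two quarks at the origin into a scalar diquark, as in the standard nucleon interpolator. The amplitude has the form $(F_0+F_1N)u$ with $\gamma_4u=u$. Its $S$ and $P$ waves have spin fractions $1$ and $-1/3$. If this component of $A$ is nonzero, (\ref{thmB}) forces $F_1/F_0\to1$. The spin fraction then runs from $s(0)=1$ to
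\be\label{nuc1}
s_\infty=\tfrac13 ,
\ee
with no free parameter.

Now take $k=3$. As before, $S$ may be replaced by $\sum_in_i\lambda_i$, where $\lambda_i=n_i\cdot S_i=\pm\frac12$. The $\lambda_i$ commute with $J$, with the $n_j$ and with each other. For fixed $\lambda_i$ the sum is a body-fixed vector of length $\sqrt3/2$, so $|\langle J\cdot S\rangle|\le\sqrt3J/2$. For three orthogonal legs, therefore,
\be\label{nuc3}
|s_\infty|\le\frac{\sqrt3}{2(J+1)},\qquad\text{which is }\frac1{\sqrt3}\text{ for the nucleon}.
\ee

Since $P\gamma_4P=0$, the amplitude is determined by its large components $\chi$ as $A=\prod_i(1+\gamma\cdot n_i)\,\chi$. The $\lambda_i$ then have the same distribution in $A$ and in $\chi$. If $\chi$ is a pure $S$ wave, it does not depend on the orientation of the legs, and the average of $n_i(n_i\cdot S_i)$ is $S_i/3$. This again gives $s_\infty=1/3$. The same factor is known from the Melosh rotation of massless quarks in constituent models \cite{Ma}. Here it arises with no assumption about a constituent mass.

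These results answer the question of \cite{GLL} for the valence amplitude. The quark-model label describes the large components, while the spin operator of deep inelastic scattering acts on all components. The two descriptions refer to the same state in the same frame, and for the $\rho$ they are related by (\ref{main}). A $\rho$ that is purely $^3S_1$ in the first sense has, at long distances, one third of its spin in quark spins.

\begin{thebibliography}{99}
\bibitem{EMC} J. Ashman et al., Phys. Lett. B 206 (1988) 364.
\bibitem{GLL} L. Ya. Glozman, C. B. Lang and M. Limmer, Prog. Part. Nucl. Phys. 67 (2012) 312, arXiv:1111.2562; Phys. Rev. Lett. 103 (2009) 121601.
\bibitem{GN} L. Ya. Glozman and A. V. Nefediev, Phys. Rev. D 76 (2007) 096004.
\bibitem{RPG} C. Rohrhofer, M. Pak and L. Ya. Glozman, arXiv:1603.04665.
\bibitem{Gao} F. Gao, L. Chang, Y.-X. Liu, C. D. Roberts and S. M. Schmidt, arXiv:1405.0289.
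\bibitem{HGK} T. Hilger, M. G\'omez-Rocha and A. Krassnigg, arXiv:1508.07183.
\bibitem{Xu} Z.-N. Xu, arXiv:2612.09999.
\bibitem{GDG} R. Gupta, D. Daniel and J. Grandy, arXiv:hep-lat/9304009.
\bibitem{JLS} X. Ji, Y. Liu and Y. Su, arXiv:2601.12189.
\bibitem{LPC} M.-H. Zhang et al., arXiv:2606.30387.
\bibitem{GJS} J. Green, K. Jansen and F. Steffens, arXiv:1707.07152; arXiv:2002.09408.
\bibitem{BBKT} P. Ball, V. M. Braun, Y. Koike and K. Tanaka, Nucl. Phys. B 529 (1998) 323.
\bibitem{Lue} M. L\"uscher, Commun. Math. Phys. 54 (1977) 283.
\bibitem{Bali} G. S. Bali et al., Phys. Rev. D 71 (2005) 114513.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. 62 (1978) 1.
\bibitem{MMPT} L. Maiani, G. Martinelli, M. L. Paciello and B. Taglienti, Nucl. Phys. B 293 (1987) 420.
\bibitem{Walsh} J. L. Walsh, {\it Interpolation and Approximation by Rational Functions in the Complex Domain}, AMS Colloquium Publications 20, Chapter IV.
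\bibitem{HLT} M. Hansen, A. Lupo and N. Tantalo, Phys. Rev. D 99 (2019) 094508.
\bibitem{bag} A. Chodos, R. L. Jaffe, K. Johnson, C. B. Thorn and V. F. Weisskopf, Phys. Rev. D 9 (1974) 3471.
\bibitem{Isola} C. Isola, M. Ladisa, G. Nardulli and P. Santorelli, arXiv:hep-ph/0307367.
\bibitem{Cas} R. Casalbuoni et al., arXiv:hep-ph/9605342.
\bibitem{Ma} B.-Q. Ma, J. Phys. G 17 (1991) L53.
\end{thebibliography}

\end{document}
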